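# Short proofs of planar metric compression and distributed planar diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Parter showed that, in an unweighted planar graph of diameter $D$, the distances between a set $S$ of consecutive vertices of a face and an arbitrary set $T$ can be compressed. Their stated bound is $\tilde O(|S|^3D+|T|)$ bits. They deduced that a planar network can compute its diameter in $\tilde O(D^5)$ rounds. We give simpler proofs of both theorems. The first takes half a page and uses only the Jordan curve theorem. The second avoids bounded diameter decompositions, low-congestion shortcuts and hashing. It gives a deterministic algorithm with $O(D^2\log^3 n)$ rounds, improving the previous bound of $\tilde O(D^3)$.

## 1. Introduction

Throughout, $G=(V,E)$ is a connected, simple, unweighted, undirected planar graph with $n\ge2$ vertices, distance function $d$ and diameter $D$.

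Fix a plane drawing. A *facial walk* is a consecutive part $s_0,\dots,s_k$ of one traversal of the boundary of a face. Its vertex set is denoted by $S$. If no vertex repeats, then $k=|S|-1$. In any case $k\le 6|S|$, since the walk uses each edge of $G[S]$ at most twice. The *pattern* of a vertex $v$ is the sequence
$$p_v(i)=d(v,s_i)-d(v,s_0),\qquad 0\le i\le k.$$

### Previous work

Li and Parter [9] state two main results for unweighted graphs.

* **Compression** [9, Theorems 1.2 and 3.2]. There are $O(|S|^3D)$ distinct vectors $(d(v,s_i))_i$. For any $T\subseteq V$, one can compute an encoding of the $S\times T$ distances in $\tilde O(|S|^3D+|T|)$ bits.
* **Diameter** [9, Theorem 1.4]. A randomized CONGEST algorithm computes $D$ in $\tilde O(D^5)$ rounds with high probability.

They bound the number of patterns by $O(k^3)$. To do so they exclude a configuration of eight shortest paths by a topological case analysis, and then apply Sauer's lemma. Mozes, Wallheimer and Weimann [11] gave another proof, using bisectors, and a lower bound of $\Omega(k^2)$. They also noted that the bit count in [9] omits a factor $|S|$, and gave an encoding with $\tilde O(k^3+|T|)$ bits.

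The simplest and strongest previous proof I know is that of Fredslund-Hansen, Mozes and Weimann [1], who credit it to GPT 5.6-Sol and relate it to the weakly separated families of Leclerc and Zelevinsky [8]. It gives $O(k^2)$ patterns in five steps:

1. Make the face simple.
2. Subdivide all edges, so that the increments of every pattern are $\pm1$.
3. Import the forbidden configuration from [9].
4. Close the face to fix the number of positive increments, which splits the patterns into two families.
5. Map the branching nodes of each family's trie injectively to lattice points.

Combined with [9] and [11], this gives $\tilde O(k^2+|T|)$ bits and $\tilde O(D^3)$ rounds [1].

These round bounds all rest on the algorithm of [9]. It maintains a recursive decomposition of the plane with nine invariants. The decomposition is built from the cycle separator algorithm of [4], which needs low-congestion shortcuts and an augmentation to biconnected graphs.

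### Results

**Theorem 1.** A facial walk of length $k\ge1$ has at most $6k^2$ patterns, and hence at most $6k^2(D+1)$ distance vectors. For any $T\subseteq V$, one can compute an encoding of the $S\times T$ distances with $O((k^3+|T|)\log n)$ bits and constant query time.

**Theorem 2.** There is a deterministic CONGEST algorithm by which every vertex of a planar network learns the diameter and its own eccentricity in $O(D^2\log^3 n)$ rounds.

These imply the two results of [9] quoted above. We do not treat the results of [9] on weighted graphs.

**What is new.** For Theorem 1, the contribution is the proof. The quadratic bound is due to [1], as is the idea that the point where two patterns separate determines their common prefix. We compare distances instead of their increments. An obstruction with four paths then suffices, steps 1–4 disappear, and a direct injection replaces the trie.

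For Theorem 2, both the proof and, to my knowledge, the bound are new. We keep the divide-and-conquer plan of [9] and make three changes.

* Separators are found by binary search among nested intervals.
* Pieces may have diameter $\tilde O(D^2)$. This holds automatically when BFS paths are deleted, and pipelining absorbs its cost.
* All patterns fit in one dictionary of $O(k^2)$ words, because the quadratic bound applies to every subwalk.

Apart from textbook primitives, the only outside result used for Theorem 2 is distributed planar embedding [3], which [9] also uses.

## 2. Proof of the compression theorem

If $a<b<c<e$, then every walk in $G$ from $s_a$ to $s_c$ meets every walk from $s_b$ to $s_e$. Otherwise we could close up two disjoint paths inside the face and obtain two closed curves that cross exactly once.

The following lemma is the familiar fact that Voronoi cells are connected.

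**Lemma 3.** There are no vertices $u,v$ and indices $a<b<c<e$ such that $p_u-p_v$ is nonpositive at $a,c$ and positive at $b,e$.

*Proof.* Suppose there are. Put
$$g(x)=\bigl(d(u,x)-d(u,s_0)\bigr)-\bigl(d(v,x)-d(v,s_0)\bigr),$$
so that $g(s_i)=p_u(i)-p_v(i)$. Each step along a shortest path from $u$ raises $d(u,\cdot)$ by one and $d(v,\cdot)$ by at most one, so it does not decrease $g$. Hence $g\le0$ on shortest paths from $u$ to $s_a$ and $s_c$. Symmetrically, $g>0$ on shortest paths from $v$ to $s_b$ and $s_e$. This gives disjoint walks from $s_a$ to $s_c$ and from $s_b$ to $s_e$, a contradiction. ∎

*Proof of Theorem 1.* We may assume there are at least two patterns. For each pattern $p$, choose a pattern $p'\ne p$ having the longest possible common prefix with $p$. Say this prefix is indexed by $0,\dots,i$. Then $p$ is the only pattern that begins with $p(0),\dots,p(i+1)$. Give $p$ the label
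$$\bigl(i,\ p(i),\ p(i+1),\ p'(i+1)\bigr).$$
Patterns start at $0$ and have increments in $\{-1,0,1\}$. So there are at most $\sum_{i<k}(2i+1)\cdot3\cdot2=6k^2$ labels.

Suppose $p$ and $q$ have the same label. The differences $p-q'$ and $q-p'$ both vanish at $0$ and $i$, and take the same nonzero value at $i+1$. On $0,\dots,i$ they equal $p-q$ and $q-p$. If $p(j)\neq q(j)$ for some $0<j<i$, then one of them has signs $(0,+,0,+)$ or $(0,-,0,-)$ at $0,j,i,i+1$. Lemma 3 forbids both. So $p$ and $q$ agree up to $i+1$, and $p=q$. Thus there are at most $6k^2$ patterns.

A distance vector is determined by its pattern and by $d(v,s_0)\in\{0,\dots,D\}$. To encode the distances, list the distinct patterns. For each $t\in T$, store $d(t,s_0)$ and a pointer to $p_t$. Then $d(t,s_i)=d(t,s_0)+p_t(i)$. The encoding has the stated size and is computed by $k+1$ breadth-first searches and sorting. ∎

This completes the proof of the compression theorem. Li and Parter supplement it with a faster construction, which the appendix recovers.

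## 3. Connected sources and a smaller dictionary

The *pattern of $v$ on a set* $S$ is the function $d(v,\cdot)$ on $S$, taken up to an additive constant. The next lemma combines a standard cutting operation with an observation from [2].

**Lemma 4.** If $G[S]$ is connected, there are at most $24|S|^2$ patterns on $S$.

*Proof.* Assume $|S|\ge2$. Cut the drawing open along a spanning tree of $G[S]$, doubling the tree's edges. The resulting connected plane graph $G'$ has a new face of length $2|S|-2$. Each vertex $c$ of this face is a copy of a vertex $\bar c\in S$. (Parallel edges do not affect Section 2.)

For $v\in V$, let $v'$ be $v$ itself if $v\notin S$, and any copy of $v$ otherwise. Then for every $s\in S$,
$$d(v,s)=\min_c\bigl(d_{G'}(v',c)+d(\bar c,s)\bigr).$$
Here "$\le$" holds because paths of $G'$ project to walks of $G$. For "$\ge$", lift a shortest $v$–$s$ path up to its first vertex in $S$.

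So the pattern of $v'$ on the new face determines the pattern of $v$ on $S$. Apply Theorem 1. ∎

**The dictionary.** Let $G[S]$ be connected and let $U\subseteq V$. Let $s_0,\dots,s_k$ be a tour of a spanning tree of $G[S]$, with its last vertex repeated until $k$ is a power of two. Thus $k\le4|S|$. A *block* is an interval $[j\ell,(j+1)\ell]\subseteq[0,k]$, where $j$ is an integer and $\ell$ is a power of two.

We give each $v\in U$ a *name* on each block, by the doubling method of Karp, Miller and Rosenberg [5].

* On $[i,i+1]$, the name of $v$ is $d(v,s_{i+1})-d(v,s_i)$.
* On a longer block, $v$ has a pair of names on the two halves. The block's *table* is the sorted list of the distinct pairs that occur in $U$. The name of $v$ is the position of its pair in this table.

The two halves of a block share their midpoint. By induction, two vertices therefore have the same name on a block exactly when they have the same pattern on it.

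A block of length $\ell$ visits a connected set of at most $\ell+1$ vertices. By Lemma 4 its table has $O(\ell^2)$ entries. The total number of entries is
$$\sum_{\ell=2,4,\dots,k}\frac k\ell\cdot O(\ell^2)=O(k^2).\tag{1}$$
Given the tables, the name of $v$ on $[0,k]$ expands recursively to its whole pattern.

Taking $U=T$ gives the following. It recovers the best known compression bound [1, 11] without bisectors or persistent data structures.

**Corollary 5.** If $G[S]$ is connected, the $S\times T$ distances can be encoded in $O((|S|^2+|T|)\log n)$ bits.

## 4. Proof of the diameter theorem

In the CONGEST model, vertices have distinct $O(\log n)$-bit identifiers. In each synchronous round, a vertex may send $O(\log n)$ bits to each neighbour. We use the following result.

**Embedding theorem** (Ghaffari and Haeupler [3]). In $O(D\log n)$ rounds, deterministically, every vertex of a planar network can learn the clockwise order of its edges in one fixed plane drawing.

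In $O(D)$ further rounds, elect a root $r$, build a BFS tree $F$, and broadcast $n$ and the height $h$ of $F$ (see [12]). We have $h\le D\le 2h$. The *root path* of a vertex is its path to $r$ in $F$.

### 4.1 Separators

A *port* of $v$ is a pair $(v,e)$ with $e$ an edge at $v$. Number all ports consecutively by the following traversal from $r$. At a vertex, number its ports in clockwise order, starting with the edge to its parent (or anywhere, at $r$). Immediately after numbering the port of an edge to a child, process that child recursively.

View each edge as a *chord*: the closed interval between the numbers of its two ports. Two intervals $[x,x']$ and $[y,y']$ *interlace* if $x<y<x'<y'$ or $y<x<y'<x'$.

* **(P1)** The ports of a vertex $v$ and its descendants form an interval $I_v$.
* **(P2)** No two chords interlace.

Property (P1) is immediate. For (P2), the two ports of a tree edge are consecutive. The other ports are numbered in the order in which their edges leave a thin disc around $F$, and outside this disc those edges are disjoint arcs.

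Every vertex $v$ learns $I_v$ and its chords in $O(D)$ rounds: sum the degrees up $F$, send starting numbers down $F$, and exchange port numbers with neighbours.

The next lemma is a form of the shortest-path separator theorem [10, 13] that is easy to compute.

**Lemma 6.** Let $\emptyset\ne X\subseteq V$. There is a union $P$ of the root paths of at most four vertices of $X$ with the following property. The set $X\setminus P$ splits into four possibly empty *classes*, no edge joins different classes, and each class has at most half of the ports of $X$.

*Proof.* Let $R$ be the set of ports of $X$. If $|R|=1$, take the only vertex of $X$. Otherwise let $m\in R$ be a median of $R$.

Consider the chords of $G[X]$ that contain $m$, together with $[m,m]$ and $[\min R,\max R]$. By (P2), these intervals form a chain under inclusion, and no chord of $G[X]$ interlaces any of them. Call an interval *heavy* if it contains more than half of $R$, and *light* otherwise. The smallest interval of the chain is light and the largest is heavy.

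Let $[a,a']$ be the smallest heavy interval of the chain and $[b,b']$ the largest light one. Then $a\le b\le m\le b'\le a'$. Let $P$ consist of the root paths of the owners of the ports $a,b,b',a'$. The other ports fall into four zones:
$$\text{outside }[a,a'],\qquad (b,b'),\qquad (a,b),\qquad (b',a').$$
Each zone contains at most half of $R$. For the first, this is because $[a,a']$ is heavy. For the second, it is because $[b,b']$ is light. The last two each lie on one side of the median.

If $v\in X\setminus P$, then $I_v$ avoids $a,b,b',a'$. So all ports of $v$ lie in one zone, and this zone defines its class. An edge between different classes cannot interlace $[a,a']$ or $[b,b']$, so it must run from $(a,b)$ to $(b',a')$. But then it lies in the chain strictly between $[b,b']$ and $[a,a']$, which is impossible. ∎

The four ports can be found with $O(\log n)$ sums, minima and maxima over $X$. First find $m$ by binary search. Then do binary search on a length $t$: find the longest interval of the chain of length at most $t$, and count the ports of $R$ in it. Once the four ports are known, each $v\in X$ reads off from $I_v$ whether it lies in $P$, and otherwise its class.

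### 4.2 Pieces

For $X\subseteq V$, let $H(X)$ be the graph formed by the edges with at least one end in $X$. A *piece* is a pair $(X,A)$ of disjoint vertex sets such that:

* $A$ is a union of root paths;
* $X$ is nonempty, and all its neighbours lie in $X\cup A$;
* $H(X)$ is connected.

The only piece of level $0$ is $(V,\emptyset)$. To split a piece $(X,A)$, apply Lemma 6 to $X$ and put $B=A\cup P$. A root path that leaves $X$ enters $A$ and stays there, so $B\setminus A\subseteq X$.

For each class $K$ and each component of $H(K)$, let $Y$ be the set of vertices of $K$ in that component. The component equals $H(Y)$, and all neighbours of $Y$ lie in $Y\cup B$. So $(Y,B)$ is a piece, which we call a *child* of $(X,A)$. The children partition $X\setminus B$.

The number of ports at least halves at each level, so there are at most $L=\lfloor\log_2 6n\rfloor+1$ levels. All sets $A$ and $B$ therefore have size at most
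$$\beta=4(h+1)L=O(D\log n).$$

**Lemma 7.** The graphs $H(X)$ of one level are edge-disjoint. Each has diameter at most $\Delta=(2h+1)\beta=O(D^2\log n)$.

*Proof.* By induction, the sets $X$ of one level are disjoint and no edge joins two of them. This gives the first claim.

The second claim is clear at level $0$. At later levels $r\in A$. Assign each vertex of $H(X)$ to the first vertex of $A$ on its root path. It reaches that vertex within $h$ steps inside $H(X)$. Hence a shortest path of $H(X)$ contains at most $2h+1$ vertices assigned to any one vertex of $A$. ∎

So all pieces of a level can work simultaneously, each on its own graph $H(X)$. A vertex in several of these graphs serves each on separate edges. Given a BFS tree of $H(X)$, a sum, minimum or maximum takes $O(\Delta)$ rounds. We also use standard pipelining.

**Lemma 8 (gathering).** Suppose the vertices of $X$ hold $O(\log n)$-bit items, of which at most $M$ are distinct. Then all vertices of $X$ can learn the distinct items in $O(\Delta+M)$ rounds. Copies of an item may carry $O(\log n)$-bit values, to be merged into one such value by an associative and commutative operation.

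*Proof.* In round $\Delta-j+t$, a vertex at depth $j$ of the BFS tree sends its parent the $t$-th smallest distinct item of its subtree, if there is one, with its merged value. It can do so because each child has already sent its own $t$ smallest items. The root then broadcasts the resulting list in a pipeline. ∎

### 4.3 The algorithm

Process the levels in order. When work on $(X,A)$ begins, the following invariant holds.

* Each vertex of $H(X)$ knows its edges in $H(X)$ and in a BFS tree of $H(X)$.
* Each vertex of $X$ knows the tree $F[A]$ and its own distance in $G$ to every vertex of $A$.

This holds for $(V,\emptyset)$. Each piece performs four steps.

**Step 1: split.** Compute $P$ and the classes as in Section 4.1. Each vertex of $X$ tells its neighbours its class, or that it lies in $P$. Every vertex now knows its edges in each $H(K)$.

In each $H(K)$, flood the least identifier of a vertex of $K$ for $\Delta$ rounds. By Lemma 7 this elects a leader in every child. Build a BFS tree of the child's graph from its leader.

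The *colour* of $v\in X$ is the identifier of its child's leader, or its own identifier if $v\in B$. This step takes $O(\Delta\log n)$ rounds.

**Step 2: compute distances to $B$.** By gathering, each $s\in B\setminus A$ announces itself, its parent in $F$, and its distances to $A$. There are $O(\beta^2)$ items.

Next, run a BFS in $G[X]$ for $2h$ rounds from each of these at most $4(h+1)$ vertices in turn. Let $d'(v,s)$ be the distance found, or $\infty$ if $v$ is not reached. A shortest path in $G$ from $v\in X$ to $s$ has length at most $2h$, and it either stays in $X$ or meets $A$. Hence $v$ can compute
$$d(v,s)=\min\Bigl\{d'(v,s),\ \min_{a\in A}\bigl(d(v,a)+d(a,s)\bigr)\Bigr\}.$$
The invariant now holds for the children. This step takes $O(\Delta+\beta^2)$ rounds.

**Step 3: build the dictionary.** All vertices of $X$ know $F[B]$. Using identifiers to order children, they choose the same tour of it, starting at $s_0=r$. They build the dictionary of Section 3 with $S=B$ and $U=X$. For each block length in increasing order, they gather the triples
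$$(\text{block},\ \text{name on its left half},\ \text{name on its right half}).$$
There are $O(\log n)$ lengths and, by (1), $O(\beta^2)$ distinct triples in total. So this step takes $O(\Delta\log n+\beta^2)$ rounds. Afterwards every vertex of $X$ knows every pattern that occurs in $X$, together with its name.

**Step 4: find farthest vertices.** If $u,v\in X$ have different colours, then every $u$–$v$ path meets $B$. Therefore
$$d(u,v)=d(u,r)+d(v,r)+\min_i\bigl(p_u(i)+p_v(i)\bigr).\tag{2}$$

Each $v\in X$ submits the name of its pattern as an item, with the pair $(d(v,r),\text{colour of }v)$ as its value. Order pairs lexicographically. When merging values, keep the largest pair and the largest pair of a different colour, if there is one. For every colour $c$, this retains the largest pair whose colour is not $c$, whatever the order of merging.

After gathering, $u$ knows, for each pattern, the largest $d(v,r)$ among the vertices $v\in X$ with that pattern and a colour different from its own. By (2), it obtains its largest distance to a vertex of $X$ of another colour, taken as $0$ if there is none. There are $O(\beta^2)$ patterns, so this step takes $O(\Delta+\beta^2)$ rounds.

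**Conclusion.** Any two distinct vertices receive different colours in the last piece whose set $X$ contains both. So the largest value that $u$ obtains in Step 4, over all levels, is its eccentricity. A final maximum over $F$ gives $D$.

Each level takes $O(\Delta\log n+\beta^2)=O(D^2\log^2n)$ rounds. All vertices can compute the time bound for each step from $n$ and $h$, so the pieces stay synchronized. There are $O(\log n)$ levels, which proves Theorem 2. ∎

## Appendix: fast construction of the encoding

Section 3.3 of [9] constructs the encoding by a randomized algorithm in $\tilde O(n+D\,\mathrm{poly}(k))$ time. We construct the encoding of Theorem 1 deterministically in $O((n+k^3)\log n)$ time. The method is that of [9], with three moments in place of a random hash. Near-linear constructions also appear in [1, 11].

*The three numbers $\mu_t(v)=\sum_{i=1}^k i^t\,p_v(i)$, for $t=0,1,2$, determine $p_v$.* By Lemma 3, the nonzero entries of $p_u-p_v$ change sign at most twice. So some polynomial $Q$ of degree at most two has the sign of $p_u-p_v$ at each of these entries. If $p_u\ne p_v$, then $\sum_iQ(i)(p_u(i)-p_v(i))>0$, so the moments of $u$ and $v$ differ.

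To compute the moments we use Klein's multiple-source shortest-path algorithm [6, 7]. It runs in $O(n\log n)$ time, in stages $0,\dots,k$, and keeps a value at each vertex of a dynamic forest. After stage $j$, the value at $v$ is $d(v,s_j)$. After stage $0$, values change only through $O(n)$ operations of the form "add $\delta$ to a subtree". An operation or a lookup takes $O(\log n)$ amortized time.

For each $t$, keep another value at every vertex, initially zero. Whenever stage $j\ge1$ adds $\delta$ to a subtree, add $\delta\sum_{i=j}^k i^t$ to the new values in that subtree. By linearity, the final value at $v$ is $\mu_t(v)$.

Sort the vertices by their moments, and choose one vertex from each of the at most $6k^2$ groups. A second run reads off their patterns with $O(k^3)$ lookups.
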